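\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness in entanglement and rigidity percolation]{Uniqueness and indistinguishability of infinite components in entanglement and rigidity percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Bernoulli bond percolation has at most one infinite entangled component on $\Z^3$, and at most one infinite rigid component on any rigid lattice in any dimension, simultaneously for all values of the parameter. This settles the critical case, which was left open by the uniqueness theorems of H\"aggstr\"om. The result holds for every measurable translation invariant entanglement system of Grimmett and Holroyd, and uniqueness extends to all invariant insertion-tolerant percolations. On unimodular quasi-transitive graphs, we prove that uniqueness is monotone in the parameter and that infinite rigid components are indistinguishable. Both models are instances of an abstract notion of connectivity, in which the removal of one edge may destroy an infinite component. The main step is a counting lemma for trifurcations that remains valid in this generality.
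\end{abstract}

\maketitle

\section{Introduction}

In \emph{entanglement percolation} and \emph{rigidity percolation}, the open edges of a bond percolation are grouped into components by a rule other than connectivity. In the first model, open clusters of $\Z^3$ belong together if they are linked in space. In the second, the edges are solid bars joined at the vertices, and the components are the maximal parts that cannot be flexed. Entanglement percolation was proposed by Kantor and Hassold \cite{KH}. The mathematical theory of the two models was developed by Grimmett and Holroyd \cite{GH} and by Holroyd \cite{Hol98,Hol00}. We refer to \cite{HJ} for a survey.

\smallskip

Bernoulli percolation on $\Z^d$ has at most one infinite cluster for each $p$ \cite{AKN,BK}, and even for all $p$ simultaneously \cite{Alexander}. Uniqueness also holds for all invariant insertion-tolerant percolations \cite{GKN}. Less is known for the two models above. Grimmett and Holroyd \cite{GH} proved uniqueness of the infinite entangled component for $p$ close to $1$, and H\"aggstr\"om \cite{H-ent} proved it for all $p$ above the critical value. (Both statements refer to the system $\mathcal E_0$ defined below.) For planar rigidity on the triangular lattice, Holroyd \cite{Hol98} obtained uniqueness for all but countably many $p$, and H\"aggstr\"om \cite{H-2d} for all $p$. For nonplanar lattices and in higher dimensions, H\"aggstr\"om \cite{H-rig} proved uniqueness above the critical value. To our knowledge, uniqueness at the critical value has remained open for entanglement and for rigidity in dimensions $d\geq3$. In this paper, we prove uniqueness in both models with no restriction on the parameter.

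\smallskip

We begin with the definitions. Throughout, a subgraph is identified with its edge set. A piecewise linear sphere in $\R^3$ \emph{separates} a set $A$ of edges of $\Z^3$ if it is disjoint from $A$ and has edges of $A$ on both sides. A finite non-empty set of edges is \emph{entangled} if no sphere separates it. An \emph{entanglement system} \cite{GH} is a family $\mathcal E$ of edge sets with three properties: its finite members are the finite entangled sets, no member is separated by a sphere, and it is closed under countable unions of members that pairwise share a vertex. The smallest system, $\mathcal E_0$, consists of the increasing unions of finite entangled sets. The maximal members of $\mathcal E$ contained in a configuration $\omega$ are its \emph{$\mathcal E$-components}. We call $\mathcal E$ \emph{measurable} if the component of each vertex is a Borel function of $\omega$, as it is for $\mathcal E_0$.

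A finite graph is \emph{$d$-rigid} if, for a generic placement of its vertices in $\R^d$, every continuous motion that preserves the edge lengths preserves all distances between vertices. An infinite graph is $d$-rigid if it is an increasing union of finite $d$-rigid graphs. An example is $\Z^d$ with edges between points at $\ell^\infty$-distance $1$. The \emph{$d$-rigid components} of $\omega$ are its maximal $d$-rigid subgraphs.

A bond percolation $\omega$ is \emph{insertion-tolerant} if for every edge $e$, the law of $\omega\cup\{e\}$ is absolutely continuous with respect to that of $\omega$. Given independent labels $U_e$, uniform on $[0,1]$, we write $\omega_p=\{e:U_e\leq p\}$ for the standard coupling of Bernoulli percolations.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}\itemsep4pt
\item[(a)]
Let $\mathcal E$ be a measurable translation invariant entanglement system on $\Z^3$. Almost surely, for all $p\in[0,1]$, $\omega_p$ has at most one infinite $\mathcal E$-component.
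\item[(b)]
Let $d\geq1$ and let $G$ be an infinite $d$-rigid amenable quasi-transitive graph. Almost surely, for all $p\in[0,1]$, $\omega_p$ has at most one infinite $d$-rigid component.
\end{itemize}
\end{theorem}

The proof uses only a few properties of entanglement and rigidity, which we now isolate. In the rest of the paper, $G=(V,E)$ is an infinite connected locally finite graph, and $\Gamma$ is a closed unimodular group of automorphisms of $G$ with finitely many orbits. Invariance always refers to $\Gamma$. If $G$ is amenable, unimodularity is automatic, see \cite[Chapter~8]{LP}.

Fix an integer $m\geq1$. A \emph{cell} is a set of $m$ vertices that is connected in $G$. A set $A\subseteq E$ \emph{contains} the cell $x$ if $x\subseteq V(A)$, where $V(A)$ is the set of endpoints of the edges of $A$.

\begin{definition}\label{def:system}
Let $\mathcal S$ be an invariant family of non-empty subsets of $E$, whose members we call \emph{cohesive}. It is \emph{finitary} if every cohesive set is an increasing union of finite cohesive sets. It is a \emph{cohesion system} if
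\begin{itemize}
\item[(S1)] any union of cohesive sets that contain a common cell is cohesive;
\item[(S2)] every finite subset of $E$ is contained in a finite cohesive set;
\item[(S3)] either $m=1$, or $\mathcal S$ is finitary and all cohesive sets are connected.
\end{itemize}
For $\omega\subseteq E$ and a cell $x$, let $C_\omega(x)$ be the union of the cohesive subsets of $\omega$ that contain $x$. The non-empty sets $C_\omega(x)$ are the \emph{components} of $\omega$. We always assume that $\omega\mapsto C_\omega(x)$ is Borel, which is automatic for finitary systems.
\end{definition}

The entanglement systems of Theorem~\ref{thm:main}(a) are cohesion systems with $m=1$. The $d$-rigid subgraphs of a $d$-rigid graph form a finitary cohesion system with $m=d$. Here (S1) follows from the fact that two finite $d$-rigid graphs with at least $d$ common vertices have a $d$-rigid union, see \cite{Whiteley}. The next three theorems concern an arbitrary cohesion system $\mathcal S$.

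\begin{theorem}[Uniqueness]\label{thm:uniqueness}
If $G$ is amenable, then every invariant insertion-tolerant percolation has at most one infinite component almost surely.
\end{theorem}

\begin{theorem}[Uniqueness monotonicity]\label{thm:monotonicity}
Almost surely, for all $p<q$ such that $\omega_p$ has an infinite component, every infinite component of $\omega_q$ contains an infinite component of $\omega_p$.
\end{theorem}

For ordinary connectivity, Theorem~\ref{thm:monotonicity} is due to H\"aggstr\"om and Peres \cite{HP}, see also \cite{HPS}. Theorem~\ref{thm:main} follows from these two results. On nonamenable graphs there may be infinitely many infinite components, and our last result extends to them the theorem of Lyons and Schramm \cite{LS}. A Borel set $\mathcal A$ of pairs $(x,\omega)$, where $x$ is a cell, is a \emph{component property} if $(x,\omega)\in\mathcal A$ implies $(y,\omega)\in\mathcal A$ for all cells $y$ of $C_\omega(x)$.

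\begin{theorem}[Indistinguishability]\label{thm:indistinguishability}
Let $\mathcal S$ be finitary and let $\mathcal A$ be an invariant component property. In every invariant insertion-tolerant percolation, almost surely, $\mathcal A$ holds for all infinite components or for none.
\end{theorem}

We do not address whether an infinite component exists at the critical value, or whether different entanglement systems have the same critical value.

\smallskip

Let us explain the proof of Theorem~\ref{thm:uniqueness}. The argument of Burton and Keane \cite{BK} relies on two facts about paths. An infinite cluster still has an infinite part after a box is removed from it, and the branches at a trifurcation partition the rest of its cluster. Both fail in our setting: as with Borromean rings, the removal of one edge may break an infinite component into finite pieces.

We avoid the first difficulty by recording, as part of a trifurcation, the set $F$ of edges that were opened to create it. Its branches are components of $\omega\setminus F$, and no other edge is ever closed. The second difficulty remains, since one trifurcation may lie in none of the branches of another, even within a single component. We show that if the heaviest branch of each trifurcation is discarded, then any two remaining branches are nested or share no cell (Lemma~\ref{l:counting}). This is enough to show that the graph obtained by joining each trifurcation to a nearest one in each of its branches is nonamenable. For ordinary connectivity, this graph is the forest of trifurcations of Benjamini, Lyons, Peres and Schramm \cite{BLPS-critical}. Mu and Sapozhnikov \cite{MS} used that forest to prove indistinguishability in Boolean models, and our Lemmas~\ref{l:barren} and~\ref{l:existence} adapt their Lemmas~4.2 and~5.2. When $m>1$, distinct components may share edges, as rigid bodies in $\R^3$ share a hinge. Conditions (F3) and (G3) below deal with this.

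\smallskip

The paper is organized as follows. Section~\ref{sec:notation} fixes notation and recalls standard tools. In Section~\ref{sec:graph}, we construct the graph of trifurcations and prove the counting lemma. In Section~\ref{sec:first}, we show that there are $0$, $1$ or infinitely many infinite components, and that in the last case each of them contains a trifurcation. Theorem~\ref{thm:uniqueness} is proven in Section~\ref{sec:uniqueness}, and Theorems~\ref{thm:monotonicity} and~\ref{thm:main} in Section~\ref{sec:monotonicity}. In Section~\ref{sec:transience}, we construct transient random walks on infinite components, which we use in Section~\ref{sec:indistinguishability} to prove Theorem~\ref{thm:indistinguishability}.

\section{Definitions and notation}\label{sec:notation}

All distances are measured in $G$. We write $E(v,r)$ for the set of edges with both endpoints within distance $r$ of $v$, $\mathsf X$ for the set of cells, and $N=N(\omega)$ for the number of infinite components of $\omega$. Two edge sets \emph{overlap} if they contain a common cell. By (S1),
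\begin{equation}\label{eq:absorb}
\text{a cohesive subset of $\omega$ that overlaps a component of $\omega$ is contained in it.}
\end{equation}
In particular, distinct components do not overlap. By (S3),
\begin{equation}\label{eq:cells}
\text{every vertex of an infinite cohesive set $A$ belongs to a cell of $A$.}
\end{equation}
By (S2), any finite collection of cells is contained in a finite cohesive set.

\smallskip

We use three standard facts. The first is the mass-transport principle, see \cite{BLPS-invariant} or \cite[Section~8.2]{LP}. Let $y_1,\ldots,y_l$ represent the orbits of $\Gamma$ on $\mathsf Y=V\sqcup\mathsf X$, and let $a_i$ be the inverse of the Haar measure of the stabilizer of $y_i$. For a random function $g:\mathsf Y\to[0,\infty]$, put $\langle g\rangle=\sum_ia_i\mathbf E[g(y_i)]$. Functions on $V$ or $\mathsf X$ are extended by zero.

\begin{lemma}[Mass-transport principle]\label{l:mtp}
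If $f:\mathsf Y^2\to[0,\infty]$ is a random function whose expectation is invariant under the diagonal action of $\Gamma$, then
\[
\Big\langle\sum_zf(\cdot,z)\Big\rangle=\Big\langle\sum_zf(z,\cdot)\Big\rangle.
\]
\end{lemma}

Second, an invariant function $\varphi$ of an invariant percolation $\omega$ agrees almost surely with a tail measurable function, cf.\ \cite[Lemma~3.6]{LS}. Hence, if $\omega$ is insertion-tolerant,
\begin{equation}\label{eq:invariant}
\varphi(\omega\cup B)=\varphi(\omega)\quad\text{almost surely, for every finite }B\subset E.
\end{equation}

Third, let $(X_j)$ be simple random walk on $G$ from a vertex $o$, with expectation $\mathsf E_o$, and put
\[
D(g)=\lim_{n\to\infty}\frac1n\sum_{j<n}\mathsf E_o[g(X_j)].
\]
If $g$ is a bounded non-negative random function on $V$ with an invariant law, then almost surely $D(g)$ exists, does not depend on $o$, and is positive unless $g\equiv0$. This is the ergodic theorem for the environment seen from the walk, see \cite[Section~4]{AL} and \cite[Section~4]{LS}.

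\section{Graph of trifurcations}\label{sec:graph}

In this section, $\omega$ is an arbitrary invariant percolation. We allow $k\geq3$ branches, because the case $k=4$ is needed in Section~\ref{sec:first}.

\begin{definition}\label{def:furcation}
A \emph{$(k,r)$-furcation} of $\omega$ at $v\in V$ is a tuple $(B,F,A_1,\ldots,A_k)$ such that
\begin{itemize}
\item[(F1)] $B$ is cohesive and $F\subseteq B\subseteq\omega\cap E(v,r)$;
\item[(F2)] $A_1,\ldots,A_k$ are distinct infinite components of $\omega\setminus F$, each overlapping $B$;
\item[(F3)] if a cell $x$ meets $V(B)$ and some cohesive subset of $\omega$ contains $x$ and $B$, then so does some cohesive subset of $\omega\cap E(v,r)$.
\end{itemize}
We call $B$ the \emph{block} and $A_1,\ldots,A_k$ the \emph{branches}. For $k=3$, we speak of a \emph{trifurcation}.
\end{definition}

A tuple that satisfies (F1) and (F2) for some $r$ is a $(k,r)$-furcation for all large $r$. Indeed, if $m=1$, then $B$ itself is the set required in (F3). Otherwise $\mathcal S$ is finitary, and only finitely many cells meet $V(B)$.

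\smallskip

Fix $k$ and $r$, and give the vertices independent uniform marks. Let $T$ be the set of vertices $v$ at which there is a $(k,r)$-furcation and whose mark is the smallest within distance $2r$ of $v$. At each $v\in T$, select uniformly one of the finitely many $(k,r)$-furcations. We denote its first two entries by $B_v$ and $F_v$, and call its branches the \emph{branches at $v$}. Given $\omega$, each $(k,r)$-furcation is selected with positive probability.

The sets $E(v,r)$, $v\in T$, are disjoint. Since distinct branches at $u\in T$ do not overlap, none of them contains $B_u$, and at most one of them contains any given $B_v$.

\begin{lemma}\label{l:nesting}
Let $A$ and $A'$ be overlapping branches at distinct vertices $u$ and $v$, respectively. If $B_v\not\subseteq A$, then $A\cup B_u\subseteq A'$.
\end{lemma}
\begin{proof}
We first show that $A\cap F_v=\emptyset$. Otherwise, by \eqref{eq:cells}, $A$ contains a cell $x$ that meets $V(B_v)$. The set $A\cup A'\cup B_v\subseteq\omega$ is cohesive. By (F3), some cohesive set $W\subseteq\omega\cap E(v,r)$ contains $x$ and $B_v$. As $W\subseteq\omega\setminus F_u$, \eqref{eq:absorb} gives $B_v\subseteq W\subseteq A$, contrary to the assumption.

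Thus $A\cup B_u$ is a cohesive subset of $\omega\setminus F_v$. It overlaps $A'$, and \eqref{eq:absorb} applies.
\end{proof}

\begin{lemma}[Counting lemma]\label{l:counting}
Let $K\subseteq T$ be finite and non-empty. More than $|K|$ of the branches at vertices of $K$ contain no block $B_w$ with $w\in K$.
\end{lemma}
\begin{proof}
For a branch $A$, let $n(A)=|\{w\in K:B_w\subseteq A\}|$. At each $u\in K$, choose a branch $H_u$ that maximizes $n$, and two other branches, which we call \emph{light}. We claim that
\begin{equation}\label{eq:light}
\begin{array}{c}
\text{if a light branch $A$ contains $B_v$ for some $v\in K$,}\\
\text{then both light branches at $v$ are proper subsets of $A$.}
\end{array}
\end{equation}
Let $A$ be at $u$, so that $u\neq v$. Every branch $A'$ at $v$ overlaps $B_v$ and hence $A$. If $B_u\not\subseteq A'$, then Lemma~\ref{l:nesting} gives $A'\cup B_v\subseteq A$, so that $A'\subsetneq A$ and $n(A')<n(A)$. It remains to exclude that a light branch $A'$ at $v$ contains $B_u$. In that case $H_v$ does not contain $B_u$, and therefore
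\[
n(A')\leq n(H_v)<n(A).
\]
But the roles of $A$ and $A'$ are now symmetric, so also $n(A)<n(A')$. This contradiction proves \eqref{eq:light}.

\smallskip

If two branches at different vertices overlap, then by Lemma~\ref{l:nesting} one of them contains the block of the other. By \eqref{eq:light}, if both are light, then one of them properly contains both light branches at the vertex of the other. This has three consequences. The $2|K|$ light branches are distinct sets. Those that contain a given light branch form a chain, so inclusion gives the light branches the structure of a rooted forest. Finally, if $A'$ is a child of $A$ in this forest, then the other light branch at the vertex of $A'$ is properly contained in $A$ and is not contained in $A'$, so $A$ has a second child.

In a finite forest with no vertex that has exactly one child, more than half of the vertices are leaves. Hence more than $|K|$ light branches are minimal under inclusion. By \eqref{eq:light}, each of them has $n(A)=0$.
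\end{proof}

\begin{lemma}\label{l:barren}
Almost surely, every branch contains $B_v$ for some $v\in T$.
\end{lemma}
\begin{proof}
Call a branch \emph{barren} if it contains no such block. By Lemma~\ref{l:nesting}, a cell is contained in at most one barren branch. Let every cell of a barren branch at $u$ send unit mass to $u$. A cell sends mass at most $1$, whereas by \eqref{eq:cells} a vertex with a barren branch receives infinite mass. By Lemma~\ref{l:mtp}, there is almost surely no such vertex.
\end{proof}

For each $u\in T$ and each branch $A$ at $u$, draw an \emph{arrow} $u\to v$ to the nearest $v\in T$ with $B_v\subseteq A$, breaking ties by the marks. This defines an invariant directed graph on $T$ in which all out-degrees are equal to $k$.

\begin{corollary}\label{cor:expansion}
Almost surely, for every finitely supported $h:T\to[0,\infty)$,
\[
\sum_{u\in T}h(u)\leq\sum_{u\to v}\big(h(u)-h(v)\big)_+.
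\]
\end{corollary}
\begin{proof}
By Lemma~\ref{l:counting}, at least $|K|$ arrows lead from any finite $K\subseteq T$ to $T\setminus K$. Apply this to $K=\{h>t\}$ and integrate over $t>0$.
\end{proof}

\section{First properties of infinite components}\label{sec:first}

In this section, $\omega$ is an invariant insertion-tolerant percolation with law $\mathbf P$. The first lemma is proved by the gluing argument of Newman and Schulman \cite{NS}. One more step is needed when $m>1$, because the added edges may create new infinite components while merging the old ones.

\begin{lemma}\label{l:number}
Almost surely, $N\in\{0,1,\infty\}$.
\end{lemma}
\begin{proof}
For an infinite component $C$, let $g_C(v)$ be the number of cells of $C$ that contain the vertex $v$. The sum of $g_C$ over all infinite components is bounded, and $\varphi(\omega)=D(\sum_Cg_C)$ is an invariant function of $\omega$. On the event $\{N<\infty\}$, almost surely every $D(g_C)$ exists and is positive, as one sees by choosing $C$ uniformly at random.

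Assume that $\mathbf P[2\leq N<\infty]>0$. Then there is a finite cohesive set $B$ such that with positive probability, $2\leq N<\infty$ and $B$ overlaps all infinite components. On this event, they are all contained in one component $C'$ of $\omega\cup B$. Since they share no cells, $g_{C'}\geq\sum_Cg_C$. By \eqref{eq:invariant}, $N(\omega\cup B)=N(\omega)$ almost surely, so $\omega\cup B$ has another infinite component $C''$. By insertion tolerance, $D(g_{C''})>0$ almost surely. Hence $\varphi(\omega\cup B)>\varphi(\omega)$ with positive probability, which contradicts \eqref{eq:invariant}.
\end{proof}

\begin{lemma}\label{l:existence}
Almost surely on $\{N=\infty\}$, every infinite component contains the block of a $(3,r)$-furcation for some $r$.
\end{lemma}
\begin{proof}
Call an infinite component \emph{plain} if it contains no such block, and assume that the claim is false. Then there are a finite cohesive set $B$, a subset $F\subseteq B$ and cells $x_1,\ldots,x_4$ of $B$ such that the following event $\mathcal H$ has positive probability: $B\setminus\omega=F$, the components $C_\omega(x_i)$ are infinite and distinct, and $C_\omega(x_1)$ is plain. Let
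\[
\mathcal H'=\{\omega:B\subseteq\omega,\ \omega\setminus F\in\mathcal H\}.
\]
If $\omega\in\mathcal H$, then $\omega\cup B\in\mathcal H'$. Thus $\mathbf P[\mathcal H']>0$ by insertion tolerance.

Fix $u\in V$. On $\mathcal H'$, the sets $B$, $F$ and $A_i=C_{\omega\setminus F}(x_i)$ form a $(4,r)$-furcation at $u$ for all large $r$. Hence, for some $r$, with positive probability $\mathcal H'$ occurs and this furcation is selected in the construction of Section~\ref{sec:graph} with $k=4$. By Lemma~\ref{l:barren}, $A_1$ then contains $B_v$ for some $v\in T$. At least three branches at $v$ do not contain $B$. By Lemma~\ref{l:nesting}, they are contained in $A_1\subseteq\omega\setminus F$. They are components of $\omega\setminus F_v$, and therefore also of its subset $(\omega\setminus F)\setminus F_v$. Together with $B_v$ and $F_v$, they satisfy (F1) and (F2) for the configuration $\omega\setminus F$. So $A_1$ is not plain in $\omega\setminus F$, a contradiction.
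\end{proof}

\section{Proof of Theorem~\ref{thm:uniqueness}}\label{sec:uniqueness}

By Lemma~\ref{l:number}, it suffices to exclude that $\mathbf P[N=\infty]>0$. In that case, by Lemma~\ref{l:existence}, we can choose $r$ such that the set $T$ constructed with $k=3$ is non-empty with positive probability. The function $t(u)=\mathbf P[u\in T]$ is constant on orbits and positive on at least one of them. As there are finitely many orbits, there is $R$ such that for every $u$, the expected number of arrows from $u$ to vertices at distance more than $R$ is at most $t(u)/2$.

For finite $\Lambda\subset V$, let $\partial_R\Lambda$ be the set of its vertices within distance $R$ of $V\setminus\Lambda$. Corollary~\ref{cor:expansion} with $h=\mathbf 1_{T\cap\Lambda}$ gives, after taking expectations,
\[
\sum_{u\in\Lambda}t(u)\leq\frac12\sum_{u\in\Lambda}t(u)+3|\partial_R\Lambda|.
\]
Along a F{\o}lner sequence, $|\partial_R\Lambda|=o(|\Lambda|)$. On the other hand, every vertex is within bounded distance of every orbit, so $\sum_{u\in\Lambda}t(u)\geq c|\Lambda|$ eventually, for some $c>0$. This is a contradiction. \qed

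\section{Proofs of Theorems~\ref{thm:monotonicity} and \ref{thm:main}}\label{sec:monotonicity}

Let $p_c=\inf\{p:\mathbf P[N(\omega_p)>0]>0\}$. By ergodicity, each of these probabilities is $0$ or $1$. Both theorems follow from the next lemma, in which only the lower parameter is fixed.

\begin{lemma}\label{l:anchored}
Let $s$ be such that $N(\omega_s)>0$ almost surely. Then almost surely, for all $q>s$, every infinite component of $\omega_q$ contains an infinite component of $\omega_s$.
\end{lemma}
\begin{proof}
Call a set of edges \emph{anchored} if it contains an infinite component of $\omega_s$. Given $a>s$ and $r$, a \emph{gate} at $v\in V$ is a tuple $(B,F,q,A)$ with $q\in[a,1]$ such that
\begin{itemize}\itemsep2pt
\item[(G1)] $B$ is cohesive and overlaps an infinite component of $\omega_s$, $F\subseteq B\subseteq\omega_a\cap E(v,r)$, and $F\cap\omega_s=\emptyset$;
\item[(G2)] $A$ is an infinite component of $\omega_q\setminus F$ that overlaps $B$ and is not anchored;
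\item[(G3)] if a cell $x$ meets $V(B)$, $p\in[a,q]$ and $C_{\omega_p}(x)$ is anchored, then some cohesive subset of $\omega_p\cap E(v,r)$ contains $x$ and overlaps an infinite component of $\omega_s$.
\end{itemize}
It suffices to test (G3) for rational $p$ and for $p=q$. The events below are therefore projections along $q$ of Borel sets, and are measurable for the completed measure.

\smallskip

Assume that the lemma is false. We first show that gates exist with positive probability for some $a$ and $r$. There are a rational $s'>s$ and a finite cohesive set $B$ such that, with positive probability, $B$ overlaps both an infinite component of $\omega_s$ and an infinite non-anchored component $A$ of $\omega_q$, for some $q>s'$. On this event, put $F=B\setminus\omega_q$. Now replace all labels in $B$ that exceed $s'$ by independent labels uniform on $(s,s')$. The law of the new labels is absolutely continuous with respect to the original law. The configuration $\omega_s$ is unchanged, and the new $\omega_q\setminus F$ equals the old $\omega_q$. Thus, for the new labels and a fixed $v$, (G1) and (G2) hold for all $a\in[s',q]$ and all large $r$.

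If $m=1$, then $B$ is the set required in (G3). Otherwise $\mathcal S$ is finitary. Consider the finitely many cells $x$ that meet $V(B)$, and choose a rational $a\in[s',q)$ so close to $q$ that $C_{\omega_a}(x)$ is anchored whenever $C_{\omega_p}(x)$ is anchored for some $p<q$. Then (G3) only has to be checked for $p=a$ and $p=q$, so it holds for large $r$. Hence there are deterministic $a$ and $r$ for which gates exist with positive probability. We fix them.

\smallskip

Next, let $(B,F,q,A)$ and $(B',F',q',A')$ be gates at vertices $v$ and $v'$ at distance more than $2r$. We claim that $A$ and $A'$ do not overlap. We may assume that $q\leq q'$. Let $I$ be an infinite component of $\omega_s$ that overlaps $B$. Then $A\cup B\cup I$ is an anchored cohesive subset of $\omega_q$.

Suppose that $A\cap F'\neq\emptyset$. By \eqref{eq:cells}, $A$ contains a cell $x$ that meets $V(B')$, and $C_{\omega_q}(x)$ is anchored. By (G3) for the second gate, some cohesive $W\subseteq\omega_q\cap E(v',r)$ contains $x$ and overlaps an infinite component $I'$ of $\omega_s$. The cohesive set $W\cup I'$ lies in $\omega_q\setminus F$, and hence in $A$ by \eqref{eq:absorb}. This is impossible, as $A$ is not anchored.

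Therefore $A\cup B\cup I\subseteq\omega_{q'}\setminus F'$. This set is anchored and $A'$ is not, so by \eqref{eq:absorb} they do not overlap. The claim follows.

\smallskip

Finally, give the vertices independent uniform marks, and keep each vertex $v$ that has a gate and has the smallest mark within distance $2r$. Let a cell send unit mass to a kept vertex $v$ if it is contained in $A$ for some gate $(B,F,q,A)$ at $v$. By the claim, each cell sends mass at most $1$. Every kept vertex receives infinite mass, which contradicts Lemma~\ref{l:mtp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotonicity}]
Almost surely, no $\omega_p$ with $p<p_c$ has an infinite component, and the conclusion of Lemma~\ref{l:anchored} holds for every $s\in\mathbb Q\cup\{p_c\}$ such that $N(\omega_s)>0$. If $N(\omega_p)>0$, then there is such an $s\leq p$. For $q>p$, every infinite component $C$ of $\omega_q$ contains an infinite component $I$ of $\omega_s$. By \eqref{eq:absorb}, $C$ also contains the component of $\omega_p$ that contains $I$.
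\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:uniqueness}, almost surely $N(\omega_p)\leq1$ for all rational $p$ and for $p=p_c$. Below $p_c$, there are no infinite components. For any $q>p_c$, apply Theorem~\ref{thm:monotonicity} with a rational $p\in(p_c,q)$.
\end{proof}

\section{Transience of infinite components}\label{sec:transience}

From now on, $\mathcal S$ is finitary and $\omega$ is invariant and insertion-tolerant. A component need not be connected, and its cells cannot be recognized locally. We therefore consider random walks whose steps have local certificates.

Call two distinct cells \emph{$R$-adjacent} if they are contained in a cohesive subset of $\omega$ of diameter at most $R$. Such cells belong to the same component. Let $\Delta_R\geq1$ be a deterministic bound on the number of cells that are $R$-adjacent to a given one. The \emph{$R$-walk} is the Markov chain on $\mathsf X$ that moves to each $R$-adjacent cell with probability $1/(2\Delta_R)$ and otherwise stays put. Its transition matrix $P_R$ is symmetric and aperiodic.

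\begin{lemma}\label{l:transience}
Almost surely on $\{N=\infty\}$, every infinite component contains a cell that is transient for the $R$-walk for some $R$.
\end{lemma}
\begin{proof}
Call an infinite component \emph{recurrent} if it has no such cell, and assume that the claim is false. Construct $T$ with $k=3$, and let $T'$ be the set of $u\in T$ whose block lies in a recurrent component. By Lemma~\ref{l:existence}, we can choose $r$ so that $\langle\mathbf 1_{T'}\rangle>0$. If $u\to v$, then $B_u$ and $B_v$ lie in the same component, so arrows from $T'$ end in $T'$.

For each $u\in T'$, choose a cell $x_u$ of $B_u$ uniformly at random. For $z\in\mathsf X$, the function $h_z(u)=\mathbf 1_{T'}(u)P_R^n(x_u,z)$ has finite support. By Corollary~\ref{cor:expansion},
\[
\sum_uh_z(u)\leq\sum_u\sum_{v:\,u\to v}\big(h_z(u)-h_z(v)\big)_+.
\]
Regard the summand indexed by $u$ on either side as a mass sent from $z$ to $u$. Lemma~\ref{l:mtp} gives $\langle\mathbf 1_{T'}\rangle\leq\langle g_{R,n}\rangle$, where
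\[
g_{R,n}(u)=\mathbf 1_{T'}(u)\sum_{v:\,u\to v}\big\|P_R^n(x_u,\cdot)-P_R^n(x_v,\cdot)\big\|_{\mathrm{TV}}\leq3.
\]
By Orey's theorem \cite{Orey}, for an irreducible aperiodic recurrent chain, the total variation distance between the $n$-step distributions from any two states tends to $0$. Thus the terms for which $x_u$ and $x_v$ are $R$-adjacent vanish as $n\to\infty$. Since $\mathcal S$ is finitary, each term is of this kind for large $R$. Letting $n\to\infty$ and then $R\to\infty$, we obtain $\langle\mathbf 1_{T'}\rangle=0$ by bounded convergence, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:indistinguishability}}\label{sec:indistinguishability}

With Lemma~\ref{l:transience} at hand, we can run the pivotality argument of \cite{LS} with the $R$-walk. Assume that with positive probability some infinite components have property $\mathcal A$ and others do not. By Lemma~\ref{l:number}, $N=\infty$ almost surely on this event. Some finite cohesive set $B$ overlaps infinite components of both kinds with positive probability. These merge in $\omega\cup B$, so one of them changes its kind. Replacing $\mathcal A$ by its complement if necessary, we may assume that with positive probability there is a cell $z$ such that
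\begin{equation}\label{eq:pivotal}
C_\omega(z)\text{ is infinite},\qquad(z,\omega)\in\mathcal A,\qquad(z,\omega\cup B)\notin\mathcal A,
\end{equation}
and $N=\infty$. Note that \eqref{eq:pivotal} then holds for all cells of $C_\omega(z)$.

Given $R,\rho<\infty$ and $\sigma>0$, we call a pair $(z,B)$ of a cell and a finite edge set \emph{good} if
\begin{itemize}
\item \eqref{eq:pivotal} holds and all vertices of $B$ are within distance $\rho$ of $z$;
\item $\mathbf P\big[B\subseteq\omega\,\big|\,\omega\setminus B\big]\geq\sigma$;
\item with probability at least $\sigma$, the $R$-walk from $z$ stays forever at distance more than $R$ from $B$, and $z$ is transient for this walk.
\end{itemize}
By insertion tolerance, the conditional probability above is almost surely positive. A transient walk eventually leaves the $R$-neighborhood of $B$. Hence, by Lemma~\ref{l:transience}, we can fix $R$, $\rho$ and $\sigma$ so that good pairs exist with positive probability.

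\smallskip

Let $p_n^B(x,z)$ be the probability that the $R$-walk from $x$ is at $z$ at time $n$ and is at distance more than $R$ from $B$ at all times $0,\ldots,n$. It is symmetric in $x$ and $z$ and depends only on $\omega\setminus B$. Define
\[
f_n(x,z)=\sum_B\mathbf 1_{\{(z,B)\text{ is good}\}}\,p_n^B(x,z).
\]
If $z$ belongs to a good pair, then $\sum_xf_n(x,z)\geq\sigma$ by symmetry. By Lemma~\ref{l:mtp},
\begin{equation}\label{eq:lower}
\inf_n\Big\langle\sum_zf_n(\cdot,z)\Big\rangle>0.
\end{equation}
We now show that $\mathbf E\big[\sum_zf_n(x,z)\big]\to0$ for every cell $x$.

\smallskip

Let $M$ bound the number of edge sets within distance $\rho$ of a cell, so that $\sum_zf_n(x,z)\leq M$. Let $\mathcal A_x$ be the event that $(x,\omega)\in\mathcal A$. For $\varepsilon>0$, choose an event $\mathcal L$, determined by a finite edge set $L$, with $\mathbf P[\mathcal A_x\triangle\mathcal L]<\varepsilon$. If $(z,B)$ is good and $p_n^B(x,z)>0$, then $x$ is transient, $\omega\in\mathcal A_x$ and $\omega\cup B\notin\mathcal A_x$.

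It follows that the configurations outside $\mathcal L$ contribute at most $M\varepsilon$ to $\mathbf E[\sum_zf_n(x,z)]$. The pairs with $B\cap L\neq\emptyset$ involve finitely many cells $z$, so their contribution tends to $0$ by transience and bounded convergence. If $B\cap L=\emptyset$, then $\omega\in\mathcal L$ if and only if $\omega\cup B\in\mathcal L$. Conditioning on $\omega\setminus B$, we get
\begin{align*}
\mathbf E\big[p_n^B(x,z);\ \omega\in\mathcal L,\ (z,B)\text{ is good}\big]
&\leq\frac1\sigma\,\mathbf E\big[p_n^B(x,z);\ \omega\cup B\in\mathcal L\setminus\mathcal A_x,\ B\subseteq\omega\big]\\
&\leq\frac1\sigma\,\mathbf E\big[P_R^n(x,z);\ \omega\in\mathcal L\setminus\mathcal A_x\big].
\end{align*}
The sum of the right-hand side over all $z$, and all $B$ within distance $\rho$ of $z$, is at most $M\varepsilon/\sigma$. Altogether,
\[
\limsup_{n\to\infty}\mathbf E\Big[\sum_zf_n(x,z)\Big]\leq M\varepsilon\Big(1+\frac1\sigma\Big).
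\]
Letting $\varepsilon\to0$, we contradict \eqref{eq:lower}. \qed

\end{document}
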